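# SUBHARMONIC GIANT SHAPIRO STEPS OF EVERY ORDER IN ORDERED JOSEPHSON JUNCTION ARRAYS AT ZERO FIELD

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study a square array of identical overdamped Josephson junctions, without magnetic field or inductance, driven by dc and sinusoidal ac currents. Simulations by Domínguez and José showed that vortices can give such an array giant Shapiro steps at half-integer voltages and at the fraction 2/3. We prove that stable steps occur at every fraction $p/q$. They are carried by rows of vortices and antivortices with zero total vorticity. They exist at high drive frequency $\omega$, in suitable windows of the ac amplitude, in every wide enough cylindrical array whose number of rows $N_y$ is a multiple of $q$. Their width is at least a constant times $\omega^{-q}$, and for even $q$ the constant is independent of the array size. For prime $N_y$ we also prove that one branch of the current-voltage characteristic has $N_y-1$ equally spaced steps between two consecutive giant voltages.

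## 1. INTRODUCTION

A Josephson junction array (JJA) with $N_y$ junctions in series, driven at frequency $\nu$, has giant Shapiro steps at the voltages $nN_yh\nu/2e$. A magnetic field with a rational flux $f$ per plaquette adds fractional steps [1], which are explained by the motion of the field-induced vortex lattice [2,3]. Marino [4] constructed approximate travelling waves at high frequency. He found widths proportional to $\omega^{-2}$ at $f=1/2$ and $\omega^{-3}$ at $f=1/3$, assuming a range of stability for these waves. Staircases of further steps have been reported in frustrated arrays [5].

At $f=0$ the situation is different. The uniform state behaves as one resistively shunted junction (RSJ), and an overdamped junction with a sinusoidal current-phase relation has only integer steps [6]. Other current-phase relations can give all fractions [7,8]. Half-integer giant steps were nevertheless measured in arrays at zero field [9].

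Domínguez, José and collaborators [10,11] showed numerically that self-induced fields produce such steps, and that vortex-antivortex pairs do so even in an ordered, non-inductive array. The pairs seed a pattern that they called the axisymmetric coherent vortex state (ACVS). They observed half-integer steps and, in larger lattices, a 2/3-step. They suggested that still larger lattices have further steps, possibly forming a devil's staircase, and left the theory open [11]. Tiesinga *et al.* [12] later simulated steps due to one vortex or one pair and described them by a phenomenological model. We know of no proof that the ordered two-dimensional array has a stable subharmonic giant step at $f=0$.

In this paper we give such a proof for every fraction, in the non-inductive model and with the boundary conditions of Ref. [11]. Our states are not the ACVS. Each line of islands around the cylinder carries a phase winding, as in the twisted states of oscillator rings [13], so each row of plaquettes holds vortices or antivortices. The wave numbers of $q$ successive rows add up to zero. The sum of their phases is therefore invariant under translations, and it can lock to the drive.

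We use standard Lie averaging [14] and a selection rule of the kind used in Ref. [4]. The role of Lie brackets in subharmonic locking was brought out in Ref. [7]. The main work is to prove stability and to show that the locking coefficient is nonzero for every $q$.

Section 2 defines the model. Section 3 states the results, reduces the dynamics and treats half-integer steps. Section 4 treats all higher orders, and Section 5 discusses the scope of the results.

## 2. DYNAMICS OF THE ORDERED JJA

### 2.1. *Equations of motion*

Let $I_0$ and $\mathcal R$ be the critical current and resistance of a junction. We measure currents in $I_0$, voltages in $\mathcal RI_0$, and time in $1/\nu_0$, where $\nu_0=2\pi\mathcal RI_0/\Phi_0$. With $\omega=2\pi\nu/\nu_0$, the voltage $h\nu/2e$ equals $\omega$.

Write $N=N_x$ and $M=N_y$. The islands are $(x,j)$, with $x\in\mathbb Z_N$ and $0\le j\le M$. Those with a given $j$ form *ring* $j$. The junctions between rings $j-1$ and $j$ form *row* $j$. The current
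$$I(t)=I_{dc}+I_{ac}\cos\omega t$$
enters each island of ring 0. Ring $M$ is grounded, so that its phases are $\theta_{x,M}=0$. Define
$$(D_v\theta)_{x,j}=\theta_{x,j-1}-\theta_{x,j},\qquad (D_h\theta)_{x,j}=\theta_{x+1,j}-\theta_{x,j},\qquad \Gamma=(D_v^TD_v+D_h^TD_h)^{-1}.$$
Let $\mathbf e_{x,j}=M-j$, so that $D_v\mathbf e=1$ and $D_h\mathbf e=0$. Current conservation gives
$$\dot\theta=I(t)\,\mathbf e-\Gamma D_v^T\sin D_v\theta-\Gamma D_h^T\sin D_h\theta. \tag{1}$$
Functions and products of vectors are taken componentwise. The dc voltage is
$$\langle V\rangle=\lim_{t\to\infty}\frac1{Nt}\sum_x\theta_{x,0}(t).$$

### 2.2. *Vortex row states*

A *twist pattern* is a list $\alpha_j\in(2\pi/N)\mathbb Z$ with $|\alpha_j|<\pi/2$ and $\alpha_0=\alpha_M=0$. Given one, write for $x=0,\dots,N-1$
$$\theta_{x,j}=\alpha_jx+\Theta_j+u_{x,j},\qquad \sum_xu_{x,j}=0,\qquad \Phi_j=\Theta_{j-1}-\Theta_j .$$
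We use the row phases $\Phi\in\mathbb R^M$ and the deformation $u$ as coordinates. Modulo $2\pi$,
$$D_h\theta=\alpha_j+D_hu,\qquad D_v\theta=k_jx+\Phi_j+D_vu,\qquad k_j=\alpha_{j-1}-\alpha_j .$$
While $u$ is small, row $j$ has net vorticity $Nk_j/2\pi$, and the total vorticity is zero. The voltage is the mean rate of growth of $\sum_j\Phi_j$.

Translation by one column acts as $\Phi\to\Phi+k$, together with a shift of $u$. Superscripts $\Phi$ and $u$ denote the components of a velocity. Averaging over $x$ gives, for any $s$,
$$(\Gamma D_h^Ts)^\Phi=0,\qquad (\Gamma D_v^Ts)^\Phi_j=\frac1N\sum_xs_{x,j},\qquad \mathbf e^\Phi_j=1,\qquad \mathbf e^u=0. \tag{2}$$

Put $C=\mathrm{diag}(\cos\alpha_j)$ and $H=\Gamma D_h^TCD_h$. On the space of deformations $u$, the operator $H$ is symmetric and positive definite for the scalar product $\langle\,\cdot\,,\Gamma^{-1}\cdot\,\rangle$.

### 2.3. *Lattice Green function*

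On a wave $e^{\mathrm ikx}$, the operator $\Gamma$ acts as an $M\times M$ matrix. Put
$$a=2-2\cos k,\qquad \lambda+\lambda^{-1}=2+a,\quad|\lambda|<1,\qquad \Lambda=\frac1{(1+\lambda)(1+\lambda^{2M+1})}.$$
Solving the three-term recursion in the ring index gives, for $i\le i'$,
$$\Gamma_{ii'}=\frac{\Lambda\,\lambda^{i'-i+1}}{1-\lambda}\,(1+\lambda^{2i+1})(1-\lambda^{2(M-i')}).$$
Hence $T=D_v\Gamma$ and $P=D_v\Gamma D_v^T$ have the entries
$$\begin{aligned}
T_{ji}&=-\Lambda\lambda^{i-j+1}(1-\lambda^{2j})(1-\lambda^{2(M-i)}), && i\ge j,\\
T_{ji}&=\Lambda\lambda^{j-i}(1+\lambda^{2i+1})(1+\lambda^{2(M-j)+1}), && i<j,\\
P_{jl}=P_{lj}&=-\Lambda(1-\lambda)\lambda^{l-j}(1-\lambda^{2j})(1+\lambda^{2(M-l)+1}), && j<l .
\end{aligned}\tag{3}$$
We call the last two brackets in each line *boundary factors*.

The rows interact through the real symmetric matrix $Q=D_vH\Gamma D_v^T$, with entries $Q_{jl}(k)=a\sum_i\cos\alpha_i\,T_{ji}T_{li}$. For $j<l$,
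$$Q_{jl}=a\Lambda^2\lambda^{l-j+1}B_{jl},$$
$$B_{jl}=\sum_{i<j}\lambda^{2(j-i)-1}\Omega_i\cos\alpha_i-\sum_{j\le i<l}\Omega_i\cos\alpha_i+\sum_{l\le i<M}\lambda^{2(i-l)+1}\Omega_i\cos\alpha_i, \tag{4}$$
where $\Omega_i$ is the product of the four boundary factors in $T_{ji}T_{li}$.

## 3. SUBHARMONIC GIANT SHAPIRO STEPS

### 3.1. *IV characteristics*

Fix $\omega$ and $I_{ac}$. We say that there is a *step* at the voltage $V$, with basin containing an open set $\mathcal U$, if the following holds for all $I_{dc}$ in some interval: every solution of Eq. (1) starting in $\mathcal U$ has $\langle V\rangle=V$ exactly. The width $\Delta I$ is the length of the largest such interval.

**Theorem 1.** *For each $q\ge2$ there are constants $N_0$ and $c>0$, depending only on $q$, with the following property. Let $\rho=p/q>0$ be in lowest terms, and let $z$ be a zero of the Bessel function $J_\rho$ that is sufficiently large in terms of $\rho$. Let $N\ge N_0$, and let $M$ be any multiple of $q$.*

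*Then there are a nonempty open set $\mathcal U$ of vortex row states and numbers $\omega_0,\beta_0>0$ such that, whenever $\omega\ge\omega_0$ and $|I_{ac}-z\omega|\le\beta_0$, the array has a step at*
$$\langle V\rangle=\frac pq\,M\omega,\qquad\text{in physical units}\quad\frac pq\,\frac{N_yh\nu}{2e},$$
*with basin containing $\mathcal U$. Its width satisfies*
$$\Delta I\ge c\,z^{-q/2}\omega^{-q}\quad(q\text{ even}),\qquad\Delta I\ge c\,M^{-1}z^{-q/2}\omega^{-q}\quad(q\text{ odd}).$$

The second result needs no special amplitude, and it places many steps on the same characteristic.

**Theorem 2.** *Let $M\ge3$ and $N\ge N_0(M)$. There is one nonempty open set $\mathcal U$ of vortex row states with the following property. Take any finite set of positive integers $p$ coprime to $M$, and any $A>0$ outside a discrete set depending on these integers. For all large $\omega$, the array with $I_{ac}=A\omega$ has a step at each voltage $\langle V\rangle=p\omega$, with basin containing $\mathcal U$. Its width is $(C_p+o(1))\,\omega^{-M}$, with $C_p>0$.*

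For prime $M$ this gives all $M-1$ multiples of $h\nu/2e$ between two consecutive giant voltages.

Unless stated otherwise, constants in $O(\cdot)$ may depend on the array, on $\rho$ and on a bounded range of $A$. They never depend on $\omega$ or on time.

### 3.2. *Averaging over the drive*

Put $\varepsilon=1/\omega$, $\tau=\omega t$, $I_{ac}=A\omega$ and $I_{dc}=\rho\omega+\delta$, with $|\delta|\le1$. The substitution $\theta=\zeta+(\rho\tau+A\sin\tau)\mathbf e$ turns Eq. (1) into
$$\dot\zeta=X_0+gX_++\bar gX_-,\qquad g(\tau)=e^{\mathrm i(\rho\tau+A\sin\tau)}, \tag{5}$$
$$X_0=\delta\,\mathbf e-\Gamma D_h^T\sin D_h\zeta,\qquad X_\pm=\pm\tfrac{\mathrm i}2\,\Gamma D_v^Te^{\pm\mathrm iD_v\zeta}.$$
From now on $(\Phi,u)$ are the coordinates of $\zeta$, or of its averaged version. **If $\sum_j\Phi_j$ stays bounded, then $\langle V\rangle=M\rho\omega$.**

Let $\langle\cdot\rangle$ denote the mean over the period $2\pi q$ in $\tau$. The antiderivative of $g$ with zero mean is
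$$G(\tau)=\sum_n\frac{J_n(A)\,e^{\mathrm i(n+\rho)\tau}}{\mathrm i(n+\rho)}.$$
We need the averages
$$\sigma=\mathrm i\langle G\bar g\rangle=\sum_n\frac{J_n(A)^2}{n+\rho},\qquad\mu_0=\langle|G|^2\rangle,\qquad\mu_m=\langle G^m\rangle\quad(m\ge2).$$
Since $G(\tau+2\pi)=e^{2\pi\mathrm i\rho}G(\tau)$, we have $\mu_m=0$ unless $q$ divides $m$.

A vector field has *charge* $n$ if it is multiplied by $e^{\mathrm ins}$ under $\zeta\to\zeta+s\mathbf e$. Thus $X_0$ and $X_\pm$ have charges $0$ and $\pm1$. Charges add under the bracket $\mathrm{ad}_XY=[X,Y]=DY\,X-DX\,Y$. We write $\mathrm{ad}_+$ for $\mathrm{ad}_{X_+}$, and $W=GX_++\bar GX_-$.

**Lemma 1.** *A change of variables $\zeta=\eta+O(\varepsilon)$, periodic in $\tau$, transforms Eq. (5) into*
$$\dot\eta=X_0+\sum_{m=1}^q\varepsilon^mY_m(\eta)+O(\varepsilon^{q+1}).$$
*Each $Y_m$ is a combination of brackets of $m+1$ of the fields $X_0,X_\pm$. For $m<q$ it has charge zero. The field $Y_q$ has charges $0,\pm q$, and its part of charge $q$ is $\mu_q\,\mathrm{ad}_+^qX_0/q!$. Moreover,*
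$$Y_1=-\mathrm i\sigma[X_+,X_-],\qquad Y_2=\tfrac12\langle\mathrm{ad}_W^2X_0\rangle .$$

*Proof.* The time-one flow of a field $Z(\tau)$, used as a change of variables, transforms a field $X$ into
$$e^{\mathrm{ad}_Z}X-\omega\sum_{n\ge0}\frac{\mathrm{ad}_Z^n\,\partial_\tau Z}{(n+1)!}.$$
We use these series only to finite order, with Taylor remainders. Taking $Z=\varepsilon W$ gives $X_0+\sum_{m\ge1}\varepsilon^mR_m(\tau)$, where
$$R_m=\frac{\mathrm{ad}_W^mX_0}{m!}+\frac m{(m+1)!}\,\mathrm{ad}_W^m\,\partial_\tau W .$$
Because $[X_+,X_+]=0$, the charges in $R_m$ have modulus at most $m$. The part of charge $m$ is $G^m\mathrm{ad}_+^mX_0/m!$.

For $m=1,\dots,q$ in turn, take $Z=\varepsilon^{m+1}W_{m+1}$, where $\partial_\tau W_{m+1}=R_m-\langle R_m\rangle$ and $\langle W_{m+1}\rangle=0$. This replaces the current $R_m$ by $Y_m=\langle R_m\rangle$ and modifies higher orders. Each $\mathrm{ad}_Z$ raises the order by $m+1$ and changes the charge by at most $m$. So every new term has a charge smaller in modulus than its order, and the part of charge $q$ in $R_q$ is unchanged until it is averaged.

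At every stage, a term of charge $n$ is multiplied by $e^{2\pi\mathrm in\rho}$ under $\tau\to\tau+2\pi$. Its mean therefore vanishes unless $q$ divides $n$.

The formula for $Y_1$ is the mean of $R_1$. At second order, $\mathrm{ad}_W^2\partial_\tau W$ has charges $\pm1$ and hence mean zero. The only added term, $[W_2,X_0]$, also has mean zero. ∎

### 3.3. *Equations for the row phases*

**Lemma 2.** *Fix a twist pattern. There is $r_0>0$, independent of the drive, such that for large $\omega$ every solution with $|u(0)|<r_0$ keeps $u$ small. After a transient of duration $O(\log\omega)$, during which $\dot\Phi_j=\delta+O(\varepsilon)$, the row phases of $\eta$ obey*
$$\dot\Phi_j=\delta+\sum_{m=1}^q\varepsilon^mF_{m,j}(\Phi)+O(\varepsilon^{q+1}). \tag{6}$$
*The $F_m$ are trigonometric polynomials, smooth in $\delta$ and $A$, with the following properties.*

*(a) A harmonic $e^{\mathrm in\cdot\Phi}$ occurs in $F_m$ only if $\sum_j|n_j|\le2m$ and $n\cdot k\in2\pi\mathbb Z$.*

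*(b) $F_m$ has charge zero for $m<q$. The charges of $F_q$ are $0,\pm q$. Its part of charge $q$ is $\mu_q(\mathrm{ad}_+^qX_0)^\Phi/q!$ at $u=0$, which does not depend on $\delta$.*

*(c) $F_1$ is $\sigma$ times a fixed function of $\Phi$. Up to $O(|\sigma|+|\delta|)$,*
$$F_{2,j}=\frac{\mu_0}2\sum_{l:\,k_l\equiv k_j}Q_{jl}\sin(\Phi_l-\Phi_j)+\frac12\sum_{l:\,k_l\equiv-k_j}Q_{jl}\,\mathrm{Im}\big(\mu_2e^{\mathrm i(\Phi_j+\Phi_l)}\big), \tag{7}$$
*where $Q=Q(k_j)$ and the congruences are modulo $2\pi$.*

*Proof.* By Eq. (2), $X_0^\Phi=\delta$ identically. Also $X_0^u=-Hu+O(|u|^2)$ is independent of $\Phi$.

We look for a graph $u=U(\Phi)=\sum_{m=1}^q\varepsilon^mU_m(\Phi)$ that is invariant up to $O(\varepsilon^{q+1})$. At order $m$ this requires
$$\Big(\delta\sum_j\partial_{\Phi_j}+H\Big)U_m=Y_m^u(\Phi,0)+\text{terms built from lower orders}.$$
Since $H$ is positive, the equation has a unique solution for each harmonic. The difference $v=u-U(\Phi)$ then satisfies
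$$\dot v=-Hv+O(|v|^2+\varepsilon|v|+\varepsilon^{q+1}).$$
In the norm of Sec. 2.2, it decays exponentially from a fixed ball into a ball of radius $O(\varepsilon^{q+1})$ and stays there. Substituting $u=U+v$ in the equation for $\Phi$ gives Eq. (6).

The field $Y_m$ has degree at most $m+1\le2m$ in $\Phi$. The $U_m$ and $F_m$ are built from derivatives of $X_0$ and of fields $Y_{m'}$ whose orders add up to $m$, so their degree is at most $2m$. Translation invariance and the uniqueness of $U$ give $F_m(\Phi+k)=F_m(\Phi)$. This proves (a).

Apart from $Y_q^\Phi(\Phi,0)$, all contributions to $F_1,\dots,F_q$ involve only $X_0$ and $Y_1,\dots,Y_{q-1}$, and so have charge zero. Also $[X_+,\mathbf e]=-\mathrm iX_+$, which gives $\mathrm{ad}_+^q\mathbf e=0$. This proves (b).

For (c), the statement about $F_1$ follows from Lemma 1. For $F_2$ we may set $\sigma=\delta=0$, so that $F_2=Y_2^\Phi(\Phi,0)$. At $u=0$ we have $X_0=0$ and $DX_0=-H$, while $X_0^\Phi$ vanishes everywhere. Expanding the double bracket therefore gives
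$$(\mathrm{ad}_W^2X_0)^\Phi=2\,(DW\,HW)^\Phi .$$
With $\varphi_{x,j}=k_jx+\Phi_j$,
$$W=-\Gamma D_v^T\,\mathrm{Im}(Ge^{\mathrm i\varphi}),\qquad DW\,v=-\Gamma D_v^T\big[\mathrm{Re}(Ge^{\mathrm i\varphi})\,D_vv\big].$$
So $F_{2,j}$ is the mean over $x$ and $\tau$ of $\mathrm{Re}(Ge^{\mathrm i\varphi})\;Q\,\mathrm{Im}(Ge^{\mathrm i\varphi})$ in row $j$. Taking these means gives Eq. (7). ∎

### 3.4. *Dependence on the ac amplitude*

**Lemma 3.** *At a zero $A=z>0$ of $J_\rho$ we have $\sigma=0$. As $z\to\infty$ through these zeros,*
$$\mu_0\sim\frac\pi z,\qquad|\mu_q|\sim\frac12\Big(\frac{2\pi}z\Big)^{q/2}.$$

*Proof.* Newberger's sum rule [15] states that, for non-integer $\rho$,
$$\sum_n\frac{J_n(A)^2}{n+\rho}=\frac{\pi J_\rho(A)J_{-\rho}(A)}{\sin\pi\rho}.$$
This gives the first claim. Next,
$$G(\tau)=(e^{2\pi\mathrm i\rho}-1)^{-1}\int_\tau^{\tau+2\pi}g(s)\,ds .$$
Van der Corput's lemma gives $G=O(A^{-1/2})$ uniformly in $\tau$. The stationary points of $\sin s$ give, pointwise,
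$$\sqrt{\frac A{2\pi}}\;G(\tau)=o(1)+\frac1{\mathrm i\sin\pi\rho}\times\begin{cases}\cos(A-\frac\pi4-\frac{\pi\rho}2),&-\frac\pi2<\tau<\frac\pi2,\\[2pt]e^{\mathrm i\pi\rho}\cos(A-\frac\pi4+\frac{\pi\rho}2),&\ \ \frac\pi2<\tau<\frac{3\pi}2 .\end{cases}$$
At large zeros of $J_\rho$ the first cosine tends to zero, so the modulus of the second tends to $|\sin\pi\rho|$. Both $|G|^2$ and $G^q$ have period $2\pi$. Dominated convergence completes the proof. ∎

In the proof of Theorem 1 we set
$$A=z+\varepsilon\beta,\qquad\delta=\varepsilon^2d, \tag{8}$$
with $d$ bounded. Then $I_{ac}=z\omega+\beta$ and $\varepsilon F_1=O(\varepsilon^2|\beta|)$. The right side of Eq. (6) is $\varepsilon^2$ times $d$ plus the expression (7) at $A=z$, up to $O(\varepsilon^2(|\beta|+\varepsilon))$.

### 3.5. *Half-integer steps*

We now prove Theorem 1 for $q=2$. Take $\alpha_{2b}=0$ and $\alpha_{2b-1}=\gamma_b\in[0.45\pi,0.5\pi)$. Rows $2b-1$ and $2b$ then have the opposite wave numbers $\mp\gamma_b$. Let $\gamma_b$ run periodically through $n_0$ distinct values, with $n_0$ fixed below. This is possible when $N\ge40n_0$.

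For these wave numbers $0.267<\lambda<0.3$ and $\cos\gamma_b<0.157$. In Eq. (4) with $j=2b-1$ and $l=2b$, keep the negative term and the positive term $i=j-1$. This gives
$$B_{2b-1,2b}\ge\lambda-(1+\lambda^3)\cos\gamma_b>0.1 .$$
Hence $Q_{2b-1,2b}\ge Q_0$ for an absolute constant $Q_0>0$. Equation (4) also bounds $|Q_{jl}|$, for $j\ne l$, by an absolute constant times $|j-l|\,0.3^{|j-l|}$.

By Eqs. (6)–(8), the phase $\Psi_b=\Phi_{2b-1}+\Phi_{2b}$ of a pair obeys
$$\dot\Psi_b=\varepsilon^2\Big[2d+Q_{2b-1,2b}\,\mathrm{Im}(\mu_2e^{\mathrm i\Psi_b})+E_b+O(|\beta|+\varepsilon)\Big].$$
Here $E_b$ comes from the other pairs with the same $\gamma$, which are at least $2n_0-1$ rows away. For large $z$, Lemma 3 gives $|\mu_2|\le\mu_0\le2|\mu_2|$. We can therefore choose an absolute constant $n_0$ such that $|E_b|\le Q_0|\mu_2|/4$ for all phases.

Let $|d|\le Q_0|\mu_2|/4$, and let $\beta$ and $\varepsilon$ be small. Then $\dot\Psi_b>0$ wherever $\mathrm{Im}(\mu_2e^{\mathrm i\Psi_b})=|\mu_2|$, and $\dot\Psi_b<0$ wherever it equals $-|\mu_2|$. So every $\Psi_b$ stays bounded, and so does $\sum_j\Phi_j$.

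We obtain a step with $\mathcal U=\{|u|<r_0\}$ and $\Delta I\ge Q_0|\mu_2|/(2\omega^2)$. By Lemma 3, this is the bound of Theorem 1. ∎

## 4. HIGHER ORDER STEPS

### 4.1. *Families of rows*

Let $q\ge3$ and $M=Lq$. We take the twists periodic with period $q$, so that a pattern is a point $\alpha=(\alpha_1,\dots,\alpha_{q-1})$. Row $j=bq+r$, with $1\le r\le q$, lies in *block* $b$ and *family* $r$. The wave numbers of the families satisfy $k_1+\dots+k_q=0$.

We require that, for integer vectors $\ell$ with $\sum_r|\ell_r|\le2q$,
$$\sum_r\ell_rk_r\in2\pi\mathbb Z\quad\text{only if}\quad\ell_1=\dots=\ell_q . \tag{9}$$
Since $\sum_r\ell_rk_r=\sum_{r<q}(\ell_{r+1}-\ell_r)\alpha_r$, this excludes only finitely many hyperplanes from the cube $|\alpha_r|<\pi/2$.

Introduce the coordinates
$$\Phi_{bq+r}=\vartheta_r+\pi b+w_{bq+r},\qquad\sum_bw_{bq+r}=0,\qquad\Psi=\sum_r\vartheta_r .$$
Then $\sum_j\Phi_j=L\Psi+\text{const}$.

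Apply Eq. (9) to the sums $\ell_r$ of $n_j$ over each family in Lemma 2(a). It shows that the terms of charge zero in Eq. (6) depend only on $w$. The term of charge $q$ is $e^{\mathrm i\Psi}$ times a function of $w$. We define $S_M(\alpha)$ by
$$\frac1{q!}\sum_j(\mathrm{ad}_+^qX_0)^\Phi_j\Big|_{u=0,\;w=0}=S_M(\alpha)\,e^{\mathrm i\Psi}. \tag{10}$$
We must show that $w=0$ is stable and that $S_M\neq0$.

### 4.2. *Locking within a family*

For $q\ge3$ we have $\mu_2=0$, so Eq. (7) couples only rows of the same family. Its right side vanishes at $w=0$. Its sum over each family vanishes for all $w$, because $Q$ is symmetric.

**Lemma 4.** *There is a closed ball $\mathcal B$ in the open cube $|\alpha_r|<\pi/2$, depending only on $q$, on which Eq. (9) holds and the linearization of Eq. (7) at $w=0$ is negative definite on the space of $w$, for every $L$.*

*Proof.* Consider one family, and label its rows by $b$. The linearization is symmetric, and its quadratic form is $-\mu_0/2$ times
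$$\sum_{b<b'}(-1)^{b'-b}Q_{bb'}\,(w_b-w_{b'})^2 . \tag{11}$$
We first evaluate this at the corner $\alpha_r=(-1)^{r+1}\pi/2$. There $k_r$ is $\pm\pi/2$ or $\pm\pi$, so $\lambda\le2-\sqrt3<0.27$. Also $\cos\alpha_i$ is 1 when $q$ divides $i$, and 0 otherwise.

Let $l=j+mq$. The middle sum in Eq. (4) has exactly $m$ nonzero terms, all with $q\le i\le M-q$. For each of them,
$$0.92<(1-\lambda^2)(1-\lambda^6)\le\Omega_i\le(1+\lambda)(1+\lambda^7)<1.28 .$$
In the two outer sums, $\Omega_i\le(1+\lambda)^3(1+\lambda^7)<2.05$. The nearest contributing rings below and above carry powers $\lambda^n$ and $\lambda^{2q-n}$, with $1\le n\le2q-1$. Each further ring costs a factor $\lambda^{2q}$. The outer sums together are therefore at most
$$2.05\,\frac{\lambda+\lambda^5}{1-\lambda^6}<0.56 .$$
It follows that $B_{j,j+q}<-0.36$ and $|B_{j,j+mq}|\le1.28\,m$.

By the Cauchy–Schwarz inequality, $\sum_b(w_{b+m}-w_b)^2\le m^2\sum_b(w_{b+1}-w_b)^2$. So the sum (11) is at least
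$$a\Lambda^2\lambda^{q+1}\Big[0.36-1.28\sum_{m\ge2}m^3(0.27)^{3(m-1)}\Big]\sum_b(w_{b+1}-w_b)^2 ,$$
and the bracket exceeds $0.14$.

Near the corner we still have $\lambda<0.27$. If the remaining cosines are at most $\epsilon'$, they change $B_{j,j+mq}$ by at most a constant times $\epsilon'qm$, uniformly in $L$. The form therefore stays definite in a neighbourhood of the corner that depends only on $q$. Choose $\mathcal B$ in that neighbourhood, inside the open cube and away from the excluded hyperplanes. ∎

### 4.3. *The resonant coefficient*

Put $n_M=L$ for even $q$, and $n_M=1$ for odd $q$.

**Lemma 5.** *There are $N_0$ and $c_1>0$, depending only on $q$, such that for every $L\ge1$ and $N\ge N_0$ some $\alpha\in\mathcal B\cap(2\pi/N)\mathbb Z^{q-1}$ satisfies $|S_M(\alpha)|\ge c_1n_M$.*

*Proof.* We write $S_M$ as a sum over trees and continue it to complex twists. For large imaginary twists one tree dominates, and its coefficient can be computed.

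*Step 1: the tree expansion.* Set $\delta=0$. Let $\zeta^0$ be a point with $u=w=0$, and put
$$Z=e^{\mathrm iD_v\zeta^0},\qquad Z_{x,bq+r}=(-1)^be^{\mathrm i(\vartheta_r+k_rx)} .$$
The flow of $-2X_+$ from $\zeta^0$ is $\zeta^0-\mathrm i\chi(s)$, where $\chi$ solves the first of the equations
$$\begin{aligned}\chi'&=\Gamma D_v^T\big(Ze^{D_v\chi}\big),&\chi(0)&=0,\\ \xi'&=-\Gamma D_v^T\big(Ze^{D_v\chi}D_v\xi\big),&\xi(0)&=\mathbf e .\end{aligned}\tag{12}$$
The second equation is the adjoint of the linearized flow for the bilinear form $\langle\,\cdot\,,\Gamma^{-1}\cdot\,\rangle$.

The pull-back of $X_0$ by this flow is $\exp(-2s\,\mathrm{ad}_+)X_0$. Also $\sum_jv_j^\Phi=N^{-1}\langle\mathbf e,\Gamma^{-1}v\rangle$ for every velocity $v$. Therefore
$$(-2)^qS_Me^{\mathrm i\Psi}=\text{coefficient of }s^q\text{ in }-\frac1N\big\langle D_h\xi,\ \sin(\alpha-\mathrm iD_h\chi)\big\rangle . \tag{13}$$

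Iterating Eq. (12) expands this coefficient in trees. A tree has $q$ *row vertices*, one for each factor $Z$, and one *ring vertex*, for the final scalar product. By Eq. (9), the sum over $x$ keeps only trees with one row vertex from each family. The weight of a tree is the product of the following factors.

- A row vertex on row $j=bq+r$ contributes $(-1)^b$. We place it at height $j-\frac12$.
- The ring vertex on ring $i$ contributes $\sin\alpha_i$ or $\cos\alpha_i$. We place it at height $i$.
- An edge separates a set of families from the ring vertex, and carries the sum $K$ of their wave numbers. It contributes $P_{jl}(K)$ if it joins two rows. It contributes $2\mathrm i\sin(K/2)\,T_{ji}(K)$ if it joins a row to the ring vertex.
- A numerical coefficient depends on the abstract tree, and on the *root*, which is the row vertex fed by $\xi(0)$.

The phases $e^{\mathrm iK/2}$ from $D_h$ cancel because the wave numbers entering the ring vertex add up to zero. The ring vertex has at least two edges, since $D_h\xi$ sums to zero around each ring. So each $K$ is a sum over a nonempty proper subset of the families. The *length* of an edge is the difference of the heights of its ends.

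*Step 2: analytic continuation.* The tree sum does not involve $N$. By Eqs. (3) and (9), it is holomorphic on the connected tube
$$\mathcal T=\{\alpha\in\mathbb C^{q-1}:\ \mathrm{Re}\,\alpha\in\operatorname{int}\mathcal B\}.$$
Indeed, there $\mathrm{Re}\,K\notin2\pi\mathbb Z$, so $\cos K\notin[1,\infty)$ and $|\lambda(K)|<1$.

Group together the trees that differ by a translation through whole blocks, and call such a class a *shape*. Its *bulk weight* is the weight of one member with all boundary factors and all factors $1+\lambda^{2M+1}$ omitted. Translation by one block multiplies the bulk weight by $(-1)^q$. By Eq. (3), the corrections due to the omitted factors decay geometrically with the distance from the ends of the array. Thus the sum over the translates that fit in the array equals
$$(\text{bulk weight})\times\Big[\sum_b(-1)^{qb}+O(\max|\lambda|)\Big], \tag{14}$$
where $b$ runs over at most $L$ consecutive values. The error is uniform in $M$ as long as $\max|\lambda|$ stays away from 1.

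Bulk weights decay exponentially in the edge lengths, and only a bounded number of shapes have given lengths. Hence the functions $S_M/n_M$ are bounded on compact subsets of $\mathcal T$, uniformly in $M$.

*Step 3: large imaginary twists.* Put $\alpha=\alpha^0+\mathrm i\kappa y$, where $\alpha^0$ is the centre of $\mathcal B$, and let $\kappa\to\infty$. Extend the real vector $y$ periodically, with $y_0=0$. Write $k_r(y)$ and $K(y)$ for the corresponding linear forms in $y$, and choose $y$ so that no $K(y)$ vanishes.

Then $|\lambda(K)|\sim e^{-\kappa|K(y)|}$. By Eq. (3), a shape with its ring vertex on ring $i$ has bulk weight $O(e^{-\kappa\mathcal E})$, where
$$\mathcal E=\sum_{\text{edges}}|K(y)|\times\text{length}\;-\;|y_i| .$$
An edge between two rows has length at least 1, and an edge to the ring vertex has length at least $\frac12$. At the vertex of family $r$, the wave numbers on the edges add up, with signs, to $k_r$. Therefore
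$$\mathcal E\ge\mathcal E_0=\frac12\sum_r|k_r(y)|-\max_i|y_i| . \tag{15}$$

Equality requires every edge to have minimal length. The tree is then a path through $q$ consecutive rows $s+1,\dots,s+q$, with the ring vertex inserted between two of them. The wave number crossing ring $i$ is $\alpha_s-\alpha_i$. So equality holds exactly when, in addition,

(i) $y_i-y_s$ alternates in sign for $s<i<s+q$;

(ii) the ring vertex lies on a ring where $|y_i|$ is maximal.

*Step 4: the coefficient of a path.* The ring vertex of a path has one edge from $\xi$ and one from $\chi$. Consider a side of the path with $n$ rows.

If this side comes from $\chi$, the $n$ nested integrations in Eq. (12) give $s^n/n!$. If it comes from $\xi$, the root may be the $m$-th vertex from the ring vertex, for any $1\le m\le n$. The integrations then give $(-1)^ms^n/n!$. The sum of $(-1)^m$ is $-1$ for odd $n$ and $0$ for even $n$.

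The edge factors do not depend on the root. So a path with $n$ rows below the ring vertex has, apart from a common nonzero constant, the total coefficient
$$\frac{[\,n\text{ odd}\,]+[\,q-n\text{ odd}\,]}{n!\,(q-n)!}, \tag{16}$$
where a bracket is 1 if its statement holds and 0 otherwise. Its ring factor is $\cos\alpha_i$.

*Step 5: the choice of $y$.* Suppose $q$ is even. Take $y_i>0$ for odd $i$ and $y_i<0$ for even $i$, $0<i<q$, with $|y_1|$ strictly the largest. Congruences below are modulo $q$.

- Paths with $s\equiv0$ and the ring vertex on ring $s+1$ satisfy (i) and (ii). The coefficient (16) is nonzero, and there are $L$ translates, all of the same sign.
- Paths with even $s\not\equiv0$ violate (i), because $y_{s+1}-y_s$ and $y_0-y_s$ are both positive.
- For odd $s$, condition (ii) forces $n$ to be even, and the coefficient (16) vanishes.

Suppose $q$ is odd. There are $L$ paths with $s\equiv0$, and $L-1$ with $s\equiv1$. Choose $s_0\in\{0,1\}$ so that the number is odd. Take $y$ such that $y_i-y_{s_0}$ has the signs $+,-,\dots,+,-$ for $s_0<i<s_0+q$, and such that $|y_i|$ is maximal at only one residue. That residue is not $s_0$, because $y_{s_0+2}<y_{s_0}<y_{s_0+1}$.

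Condition (i) implies that the increments $y_j-y_{j-1}$ alternate in sign along the path. The increments at $j=s_0+q$ and $j=s_0+q+1$ are both positive, so (i) holds only for $s\equiv s_0$. For this path the coefficient (16) is nonzero, and the alternating sum in Eq. (14) is $\pm1$.

In both cases exactly one path, up to translation, contributes at the exponent $\mathcal E_0$. All other shapes together give $o(n_Me^{-\kappa\mathcal E_0})$, uniformly in $M$, by Eq. (14) and summation of the geometric series in the lengths.

Fix one sufficiently large $\kappa$. Then $|S_M|/n_M$ is bounded below at a fixed point of $\mathcal T$, uniformly in $M$. For odd $q$ there is one such point for each parity of $L$.

*Step 6: back to real twists.* Let $\mathcal B'$ be the ball concentric with $\mathcal B$ and of half its radius. We claim that $\max_{\mathcal B'}|S_M|/n_M\ge2c_1$ for some $c_1>0$ and all $M$.

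Otherwise, Montel's theorem would give a holomorphic limit of functions $S_M/n_M$ that vanishes on the real ball $\mathcal B'$, and hence on all of $\mathcal T$. This contradicts Step 5.

Cauchy's estimates now give, for each $M$, a ball in $\mathcal B$ on which $|S_M|\ge c_1n_M$, with radius depending only on $q$. For $N\ge N_0(q)$ this ball contains a point of $(2\pi/N)\mathbb Z^{q-1}$. ∎

### 4.4. *Locking of the total phase*

We now prove Theorem 1 for $q\ge3$. Take $\alpha$ from Lemma 5 and use the scaling (8). By Sec. 4.1, Eq. (6) becomes
$$\dot w=\varepsilon^2h(w;\varepsilon,d,\beta)+O(\varepsilon^q), \tag{17}$$
$$L\dot\Psi=\varepsilon^2\big[Md+h_0(w;\varepsilon,d,\beta)\big]+2\varepsilon^q\,\mathrm{Re}\big[\mu_q\big(S_M+O(|w|)\big)e^{\mathrm i\Psi}\big]+O(\varepsilon^{q+1}), \tag{18}$$
with $\mu_q$ evaluated at $A=z$.

The functions $h$ and $h_0$ collect the terms of charge zero and are smooth, including at $\varepsilon=0$. At $\varepsilon=\beta=0$, the function $h$ is the right side of Eq. (7), and $h_0$ vanishes identically. Thus $h_0$ and its derivatives in $w$ and $d$ are $O(|\beta|+\varepsilon)$.

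By Lemma 4 and the implicit function theorem, $h$ has a zero $w_*(\varepsilon,d,\beta)=O(|\beta|+\varepsilon)$. The symmetric part of $\partial_wh$ is negative definite on a fixed ball around $0$. By Eq. (17), a solution starting in a smaller fixed ball enters the region
$$|w-w_*|\le C_1\varepsilon^{q-2}$$
and stays there. The initial transient of Lemma 2 changes $w$ only by $O(\varepsilon\log\omega)$. We may therefore take for $\mathcal U$ a fixed small neighbourhood of $\{u=0,\ w=0\}$.

The implicit function theorem also gives a solution $d_*=O(|\beta|+\varepsilon)$ of $Md+h_0(w_*)=0$. Put
$$\delta=\varepsilon^2d_*+\varepsilon^q\tilde\delta,$$
with $\tilde\delta$ bounded. Both $w-w_*$ and $d-d_*$ are then $O(\varepsilon^{q-2})$, so they change $\varepsilon^2h_0$ by $O(\varepsilon^q(|\beta|+\varepsilon))$. Equation (18) reduces to a perturbed Adler equation [16],
$$L\dot\Psi=\varepsilon^q\Big[M\tilde\delta+2|\mu_qS_M|\cos(\Psi+\Psi_0)+O(|\beta|+\varepsilon)\Big], \tag{19}$$
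with a constant $\Psi_0$.

Let $|\tilde\delta|\le|\mu_qS_M|/M$, and let $\beta$ and $\varepsilon$ be small. Then $\dot\Psi>0$ wherever the cosine is $1$, and $\dot\Psi<0$ wherever it is $-1$. So $\Psi$ stays bounded, and $\langle V\rangle=M\rho\omega$. The width is at least
$$\frac{2|\mu_qS_M|}{M}\,\omega^{-q}\ \ge\ 2c_1|\mu_q|\,\frac{n_M}M\,\omega^{-q}.$$
Here $n_M/M$ is $1/q$ for even $q$ and $1/M$ for odd $q$. Lemma 3 now gives the bounds of Theorem 1. ∎

### 4.5. *Many steps on one branch*

To prove Theorem 2, take $q=M$ and $\rho=p/M$. There is one block and no variable $w$, so we do not need $\sigma=0$. The coefficient $S_M$ does not depend on $p$. One pattern from Lemma 5, and one set $\mathcal U=\{|u|<r_0\}$, therefore serve for all $p$.

For each $p$, the function $\mu_M(A)$ is analytic. By Lemma 3 it is not identically zero, so its zeros form a discrete set. Take $A$ outside these finitely many sets. Equation (6) gives
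$$\dot\Psi=M\delta+\varepsilon h_1(\varepsilon,\delta)+2\varepsilon^M|\mu_MS_M|\cos(\Psi+\Psi_0)+O(\varepsilon^{M+1}),$$
where $h_1$ is smooth and does not depend on the phases. The first two terms have derivative $M+O(\varepsilon)$ in $\delta$ and vanish at a unique $\delta_*=O(\varepsilon)$.

The phase $\Psi$ is bounded if $|\delta-\delta_*|$ is smaller than $2\varepsilon^M|\mu_MS_M|/M$ by a sufficiently large multiple of $\varepsilon^{M+1}$. If $|\delta-\delta_*|$ exceeds that value by such a multiple, $\Psi$ drifts with a speed bounded away from zero. This proves Theorem 2, with
$$C_p=4|\mu_MS_M|/M.\qquad ∎$$

The same argument gives a closed formula in the smallest case. Take $M=2$, $N\ge5$ and $\alpha_1=2\pi/N$, so that the array holds one vortex and one antivortex. The part of charge 2 in Eq. (7) is exact for every $A$. The step at $\rho=1/2$ therefore has
$$\lim_{\omega\to\infty}\omega^2\Delta I=\frac{a(a+1)(1-a\cos\alpha_1)}{(a^2+3a+1)^2}\ \Bigg|\sum_n\frac{J_n(A)J_{-1-n}(A)}{(n+\frac12)^2}\Bigg|$$
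whenever the sum is nonzero, where $a=2-2\cos\alpha_1$. The prefactor is $Q_{12}$. It is positive because $a\cos\alpha_1\le\frac12$.

## 5. CONCLUDING REMARKS

We have proved that the ordered RSJ array at $f=0$ has stable subharmonic giant Shapiro steps of every order, with no disorder, inductance, capacitance or higher Josephson harmonic. This extends the numerical finding of Ref. [11] from half-integer steps and the 2/3-step to all fractions. It also confirms the expectation stated there that larger lattices carry further steps. Three features of the mechanism stand out.

(i) A resonance of order $q$ needs $q$ factors of $X_+$. These commute with one another, so one factor of the transverse coupling $X_0$ is needed as well. This fixes the exponent in $\omega^{-q}$.

(ii) The step requires only the sum of the row phases to lock. Different families may drift relative to one another, so the vortex pattern need not be periodic in time.

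(iii) The trapping regions are defined by strict inequalities. At a fixed drive inside the intervals we constructed, the locked voltage therefore survives sufficiently small disorder in the critical currents and resistances, and a sufficiently small applied field.

The results also have limits. They use periodic boundary conditions across the current, which protect the windings. The frequency threshold $\omega_0$ and the window $\beta_0$ may depend on the array size, although the width coefficient for even $q$ does not. For odd $q$ our lower bound decreases as $1/N_y$, because the contributions of successive blocks alternate in sign.

Theorem 2 gives arbitrarily many steps on one branch as the array grows, but not an infinite devil's staircase in one fixed array. Finally, we have not explained the tilted ACVS, which occurs at intermediate frequencies outside the reach of our expansion.

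## References

1. S. P. Benz, M. S. Rzchowski, M. Tinkham and C. J. Lobb, Phys. Rev. Lett. **64**, 693 (1990).
2. K. H. Lee, D. Stroud and J. S. Chung, Phys. Rev. Lett. **64**, 962 (1990).
3. T. C. Halsey, Phys. Rev. B **41**, 11634 (1990); M. S. Rzchowski, L. L. Sohn and M. Tinkham, Phys. Rev. B **43**, 8682 (1991); S. J. Lee and T. C. Halsey, Phys. Rev. B **47**, 5133 (1993).
4. I. F. Marino, *Giant Shapiro steps in Josephson arrays: analytical results*, arXiv:cond-mat/9502101; I. F. Marino and T. C. Halsey, Phys. Rev. B **50**, 6289 (1994).
5. S. Kim, B. J. Kim and M. Y. Choi, Phys. Rev. B **52**, 13536 (1995).
6. M. J. Renne and D. Polder, Rev. Phys. Appl. **9**, 25 (1974); V. M. Buchstaber, O. V. Karpov and S. I. Tertychniy, Theor. Math. Phys. **162**, 211 (2010).
7. A. Glutsyuk and L. Rybnikov, *On families of differential equations on two-torus with all phase-lock areas*, arXiv:1505.06975.
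8. P. N. Tsarev and Ya. V. Fominov, SciPost Phys. **19**, 148 (2025).
9. H. C. Lee *et al.*, Phys. Rev. B **44**, 921 (1991).
10. D. Domínguez, J. V. José, A. Karma and C. Wiecko, Phys. Rev. Lett. **67**, 2367 (1991); D. Domínguez and J. V. José, Phys. Rev. B **48**, 13717 (1993).
11. D. Domínguez and J. V. José, *Non-equilibrium coherent vortex states and subharmonic giant Shapiro steps in Josephson junction arrays*, arXiv:cond-mat/9407049.
12. P. H. E. Tiesinga, T. J. Hagenaars, J. E. van Himbergen and J. V. José, *Single-vortex-induced voltage steps in Josephson-junction arrays*, arXiv:cond-mat/9612230.
13. D. A. Wiley, S. H. Strogatz and M. Girvan, Chaos **16**, 015103 (2006).
14. J. A. Sanders, F. Verhulst and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, 2007).
15. B. S. Newberger, J. Math. Phys. **23**, 1278 (1982).
16. R. Adler, Proc. IRE **34**, 351 (1946).
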